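\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dom}{\mathscr O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\DD}{\Delta_{\Dir}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Weighted functional calculus by boundary layers]{A short proof of the weighted $H^\infty$-calculus for the Dirichlet Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindemulder and Veraar proved that the Dirichlet Laplacian on a bounded $C^2$-domain has a bounded $H^\infty$-calculus of angle zero on $L^p$-spaces with power weights beyond the Muckenhoupt range, and they identified its domain. We derive both statements directly from the classical unweighted resolvent estimate and the unweighted Mihlin theorem. The domain is cut into dyadic layers along the boundary, and the weight enters the estimates through a geometric series.
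\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Data which are singular at the boundary of a domain $\dom\subseteq\R^d$ are naturally measured with the weights $w_\gamma(x)=\dist(x,\partial\dom)^\gamma$. Muckenhoupt's theory covers the exponents $-1<\gamma<p-1$. Under Dirichlet conditions, elliptic and parabolic $L^p$-estimates hold for larger exponents as well, up to $2p-1$ (see \cite{KN,Kr99}). Lindemulder and Veraar showed that the same is true of the $H^\infty$-calculus, and they used this to solve the heat equation with rough boundary data. We give a short proof of their main result \cite[Theorem 1.1]{LV}.

\begin{theorem}\label{thm:main}
Suppose that $\dom\subseteq\R^d$ is a bounded $C^2$-domain, $1<p<\infty$ and $-1<\gamma<2p-1$. Let $\DD$ be the Laplacian on $L^p(\dom,w_\gamma)$ with domain $W^{2,p}_{\Dir}(\dom,w_\gamma)$. Then $-\DD$ is invertible and sectorial, and it has a bounded $H^\infty$-calculus of angle zero. Consequently, $\DD$ is the generator of an analytic $C_0$-semigroup.
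\end{theorem}

The exponent $\gamma=p-1$, which is left out in \cite{LV}, needs no separate treatment here (see Remark \ref{rem:critical}).

The proof in \cite{LV} starts from the explicit heat kernel of the half space. The domain of the operator is found there with the Dore--Venni theorem and complex interpolation of weighted Sobolev spaces. To reach bounded domains, the domains of $(-\DD)^{1/2}$ and $(-\DD)^{3/2}$ are computed, two perturbation theorems for the $H^\infty$-calculus are applied, the calculus is localized, and finally a spectral shift is removed. The half space theory was extended to Sobolev spaces of higher order in \cite{LLRV1,Ro}. The extension to bounded $C^{1,\lambda}$-domains in \cite{LLRV2} again proceeds through fractional domains, perturbation and localization. A second route to the calculus combines heat kernel bounds that decay at the boundary with weighted extrapolation on a space of homogeneous type. It appears in \cite[Section 5.4]{LV} for the half space and in \cite{CLW} for cones, and it leaves the domain of the operator to a separate argument.

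None of these tools is needed below. Besides standard Sobolev space inequalities, we use two classical unweighted results: Agmon's resolvent estimate on $\dom$ and Mihlin's theorem on $\R^d$. In particular, no functional calculus on $\dom$ is assumed, not even for $\gamma=0$. Let $\chi_j$ be the indicator function of the layer on which $\dist(x,\partial\dom)\eqsim 2^j$. Because of the boundary condition, the $L^p$-norm of a solution on a boundary strip of width $s$ is $O(s^{1+1/p})$. One comparison with the resolvent on $\R^d$ turns this into
\[
\|\chi_j\,\varphi(-\DD)\,\chi_k\|_{L^p\to L^p}\lesssim 2^{-(1+\frac1p)(k-j)}\|\varphi\|_\infty,\qquad j\le k.
\]
For $j\geq k$ duality gives the rate $1+\frac1{p'}=2-\frac1p$, and this is the source of the condition $\gamma<2p-1$. The strip estimate also leads to bounds for $\chi_jD^2\DD^{-1}\chi_k$, which identify the domain.

The individual devices have a history. Passing from unweighted to power weighted estimates by size bounds away from the diagonal is an idea of Stein \cite{St}, developed further by Soria and Weiss \cite{SW}. The closest earlier argument is the half space proof of \cite[Proposition 5.3]{LV}, which applies Kr\'ee's form of this idea to the explicit kernel. Splitting a resolvent into a whole space part and a boundary correction is classical (see \cite{DDHPV,Se}). The point of the present proof is to make this splitting separately for each layer, at the scale of that layer. The correction is then absolutely integrable in operator norm, so no formula for it is required.

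Section \ref{sec:prelim} collects the classical facts. Section \ref{sec:layers} contains two lemmas on boundary layers, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. We do not revisit the trace theory by which \cite{LV} passes from this theorem to inhomogeneous boundary data.

\subsubsection*{Notation}
Throughout, $\dom$ is a bounded $C^2$-domain and $p\in(1,\infty)$. We put $\delta(x)=\dist(x,\partial\dom)$ and
\[
\dom_s=\{x\in\dom:\delta(x)\le s\},\qquad L_j=\dom_{2^j}\setminus\dom_{2^{j-1}},\qquad \chi_j=\one_{L_j}.
\]
Only those $j\in\Z$ with $L_j\ne\emptyset$ are considered, so $2^j\le\diam\dom$. The unweighted norms of $L^p(\dom)$ and $W^{m,p}(\dom)$ are $\|\cdot\|_p$ and $\|\cdot\|_{m,p}$, and $\|T\|$ is the operator norm on the unweighted space $L^p(\dom)$. Elements of $L^p(\dom)$ are extended by zero when necessary. Implicit constants may depend on $\dom$, the exponents and the angles. They never depend on $\lambda$, on the indices $j,k$, or on the lengths $r,s,\rho$.

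\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces and traces}\label{ss:spaces}
For some $s_0>0$, the map $(z,t)\mapsto z+tn(z)$, with $n$ the inner unit normal, is a $C^1$-diffeomorphism of $\partial\dom\times(0,s_0]$ onto $\dom_{s_0}$. Its Jacobian is comparable to $1$, and $\delta=t$ (see \cite[Section 14.6]{GT}). Thus $\delta^\beta$ is integrable for $\beta>-1$, and the fundamental theorem of calculus in $t$ gives
\begin{align}
\|h\|_{L^1(\dom_s)}&\lesssim s\|h\|_{1,1}, && h\in W^{1,1}(\dom),\ s>0,\label{eq:strip}\\
\|u\|_{L^p(\dom_s)}&\lesssim s\|\nabla u\|_{L^p(\dom_s)}, && u\in W^{1,p}_0(\dom),\ 0<s\le s_0.\label{eq:poincare}
\end{align}
(For $s>s_0$ the first inequality is trivial.) We also use the Gagliardo--Nirenberg inequality \cite{Ni}: if $p\le q<\infty$ and $\sigma=\frac dp-\frac dq$, then for $v\in W^{2,q}(\dom)$
\begin{equation}\label{eq:GN}
\|v\|_{i,q}\lesssim\|v\|_{2,q}^{\theta_i}\|v\|_p^{1-\theta_i},\qquad \theta_i=\frac{i+\sigma}{2+\sigma},\quad i\in\{0,1\}.
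\end{equation}

Let $-1<\gamma<2p-1$. The space $L^p(\dom,w_\gamma)$ has norm $\|\delta^{\gamma/p}f\|_p$ and contains $L^\infty(\dom)$ as a dense subspace. The Banach space $W^{2,p}(\dom,w_\gamma)$ consists of all $u$ with $D^\alpha u\in L^p(\dom,w_\gamma)$ for $|\alpha|\le2$. Choose $p_0\in(1,p)$ with $\frac{\gamma+1}p<1+\frac1{p_0}$. H\"older's inequality gives $\|\delta v\|_{p_0}\lesssim\|v\|_{L^p(\dom,w_\gamma)}$. Together with Hardy's inequality $\|v\|_{p_0}\lesssim\|\delta v\|_{p_0}+\|\delta\nabla v\|_{p_0}$ (see \cite[Theorem 8.2]{Ku}), this shows that $W^{2,p}(\dom,w_\gamma)\hookrightarrow W^{1,p_0}(\dom)$. Hence the usual trace is defined and continuous on this space. As in \cite{LV}, we consider the closed subspace
\begin{equation}\label{eq:Dir}
W^{2,p}_{\Dir}(\dom,w_\gamma)=\{u\in W^{2,p}(\dom,w_\gamma):\Tr u=0\}\subseteq W^{1,p_0}_0(\dom).
\end{equation}

\subsection{Functional calculus}
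Put $\Sigma_\nu=\{z\in\C\setminus\{0\}:|\arg z|<\nu\}$. A closed, densely defined, invertible operator $A$ is \emph{sectorial of angle zero} if, for each $\nu\in(0,\pi)$, the operators $\lambda(\lambda-A)^{-1}$ exist and are uniformly bounded for $\lambda\notin\Sigma_\nu$. Let $H_0^\infty(\Sigma_\omega)$ consist of the holomorphic functions on $\Sigma_\omega$ which are $O(\min\{|z|,|z|^{-1}\}^\varepsilon)$ for some $\varepsilon>0$. For such $\varphi$ one sets
\begin{equation}\label{eq:calculus}
\varphi(A)=\frac1{2\pi i}\int_{\partial\Sigma_\nu}\varphi(\lambda)(\lambda-A)^{-1}\,d\lambda,\qquad 0<\nu<\omega<\pi.
\end{equation}
The operator has a \emph{bounded $H^\infty$-calculus of angle zero} if for every $\omega\in(0,\pi)$ the norm of $\varphi(A)$ is at most $C_\omega\|\varphi\|_\infty$, the supremum being taken over $\Sigma_\omega$.

From now on we fix arbitrary angles $0<\nu<\omega<\pi$, and we abbreviate
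\[
\mu=|\lambda|^{1/2}.
\]

\subsection{The Laplacian without weights}
Let $A=-\Delta$ on $L^p(\dom)$ with domain $D_p=W^{2,p}(\dom)\cap W^{1,p}_0(\dom)$, and write $R(\lambda)=(\lambda-A)^{-1}$.

\begin{proposition}[Resolvent estimate]\label{prop:agmon}
Every $\lambda\in\C\setminus\Sigma_\nu$, including $\lambda=0$, belongs to the resolvent set of $A$, and
\[
\mu^2\|R(\lambda)f\|_p+\mu\|R(\lambda)f\|_{1,p}+\|R(\lambda)f\|_{2,p}\lesssim\|f\|_p,\qquad f\in L^p(\dom).
\]
\end{proposition}

For $\lambda=0$ this is \cite[Theorem 9.15 and Lemma 9.17]{GT}. For large $|\lambda|$ it is Agmon's estimate \cite[Theorem 2.1]{Ag} (see also \cite[Theorem 8.2]{DHP}). The remaining $\lambda$ lie in a compact subset of the resolvent set. Indeed, $A^{-1}$ is compact, and eigenfunctions belong to $D_2$ by repeated Sobolev embedding, so the spectrum consists of positive eigenvalues.

By uniqueness, the operators $R(\lambda)$ for different $p$ are consistent. In particular,
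\begin{equation}\label{eq:bounded}
R(\lambda)L^\infty(\dom)\subseteq\bigcap_{1<q<\infty}D_q\subseteq L^\infty(\dom).
\end{equation}
By Green's formula, the transpose of $R(\lambda)$ on $L^p(\dom)$ under the pairing $\int_\dom fg$ is $R(\lambda)$ on $L^{p'}(\dom)$. By \eqref{eq:calculus}, the same holds for $\varphi(A)$.

On $L^p(\R^d)$, let $R_0(\lambda)$ be the Fourier multiplier with symbol $(\lambda-|\xi|^2)^{-1}$, where $0\ne\lambda\notin\Sigma_\nu$. Inserting $R_0(\lambda)$ in \eqref{eq:calculus} yields the multiplier $\varphi(-\Delta)$ with symbol $\varphi(|\xi|^2)$. Mihlin's theorem bounds the norm of a multiplier $m$ on $L^p(\R^d)$ by a constant times $\max_{|\alpha|\le d}\sup_{\xi\neq0}|\xi|^{|\alpha|}|D^\alpha m(\xi)|$. It shows that $R_0(\lambda)$ maps into $W^{2,p}(\R^d)$ and, with Cauchy's estimates for $\varphi$, that
\begin{equation}\label{eq:mihlin}
\begin{aligned}
\mu^2\|R_0(\lambda)g\|_{L^p(\R^d)}+\mu\|\nabla R_0(\lambda)g\|_{L^p(\R^d)}&\lesssim\|g\|_{L^p(\R^d)},\\
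\|\varphi(-\Delta)g\|_{L^p(\R^d)}&\lesssim\|\varphi\|_\infty\|g\|_{L^p(\R^d)}.
\end{aligned}
\end{equation}
If $F\subseteq\R^d$ has distance at least $\rho>0$ from the support of $g$, then moreover
\begin{equation}\label{eq:offdiag}
\mu^2\|R_0(\lambda)g\|_{L^p(F)}+\mu\|\nabla R_0(\lambda)g\|_{L^p(F)}\lesssim(\rho\mu)^{-2}\|g\|_{L^p(\R^d)}.
\end{equation}
To see this, note that $R_0(\lambda)$ is convolution with $\mu^{d-2}K(\mu\,\cdot)$, where $\widehat K(\xi)=(\lambda/|\lambda|-|\xi|^2)^{-1}$. The derivatives of order $d+2$ of $\widehat K$ and $\xi\widehat K$ are bounded in $L^1(\R^d)$, uniformly in $\lambda$. Hence $|K(x)|+|\nabla K(x)|\lesssim|x|^{-d-2}$ for $x\ne0$, and \eqref{eq:offdiag} follows from Young's inequality.

Finally, we need the standard local estimate for harmonic functions vanishing on $\partial\dom$. As the dependence on the radius matters, we include the usual proof by nested cut-offs (cf.\ \cite[Chapter 2]{Kr08}).

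\begin{lemma}\label{lem:local}
Let $p\le q<\infty$ and $\sigma=\frac dp-\frac dq$, and let $B=B(x,\rho)$ be an open ball. If $u\in D_q$ and $\Delta u=0$ in $2B\cap\dom$, then
\[
\|u\|_{W^{2,q}(B\cap\dom)}\lesssim\rho^{-2-\sigma}\|u\|_{L^p(2B\cap\dom)}.
\]
\end{lemma}

\begin{proof}
For $n\ge0$ put $\rho_n=2^{-n}\rho$ and $B_n=B(x,2\rho-\rho_n)$. Take $\zeta_n\in C_c^\infty(B_{n+1})$ with $\zeta_n=1$ on $B_n$ and $|D^\alpha\zeta_n|\lesssim\rho_n^{-|\alpha|}$ for $|\alpha|\le2$. Let $N_n=\|\zeta_nu\|_{2,q}$ and $U=\|u\|_{L^p(2B\cap\dom)}$. With $v=\zeta_{n+1}u$ we have $\Delta(\zeta_nu)=2\nabla\zeta_n\cdot\nabla v+v\Delta\zeta_n$. Proposition \ref{prop:agmon} for $\lambda=0$ and \eqref{eq:GN} give
\[
N_n\lesssim\sum_{i=0}^1\rho_n^{i-2}\|v\|_{i,q}\lesssim\sum_{i=0}^1N_{n+1}^{\theta_i}\big(\rho_n^{-2-\sigma}U\big)^{1-\theta_i}.
\]
Since $\theta_i<1$, it follows that $N_n\le\varepsilon N_{n+1}+C\rho_n^{-2-\sigma}U$ with $\varepsilon=2^{-3-\sigma}$. Iteration yields $N_0\le\varepsilon^nN_n+2C\rho^{-2-\sigma}U$. As $N_n=O(4^n)$, we may let $n\to\infty$.
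\end{proof}

\section{Boundary layers}\label{sec:layers}

The first lemma reduces weighted estimates to unweighted estimates between layers.

\begin{lemma}\label{lem:sum}
Let $T$ be a bounded operator on $L^p(\dom)$ such that
\[
\|\chi_jT\chi_k\|\le M\begin{cases}2^{-a(k-j)},& j\le k,\\ 2^{-b(j-k)},& j\ge k.\end{cases}
\]
If $-a<\gamma/p<b$, then $\|Tf\|_{L^p(\dom,w_\gamma)}\lesssim M\|f\|_{L^p(\dom,w_\gamma)}$ for all $f\in L^p(\dom)\cap L^p(\dom,w_\gamma)$.
\end{lemma}

\begin{proof}
The norm of $f$ in $L^p(\dom,w_\gamma)$ is comparable to the $\ell^p$-norm of the sequence $(2^{k\gamma/p}\|\chi_kf\|_p)_k$. Since $f=\sum_k\chi_kf$ in $L^p(\dom)$,
\[
2^{j\gamma/p}\|\chi_jTf\|_p\le M\sum_kc_{j-k}\,2^{k\gamma/p}\|\chi_kf\|_p,
\]
where $c_n=2^{n(\gamma/p+a)}$ for $n\le0$ and $c_n=2^{n(\gamma/p-b)}$ for $n\ge0$. The sequence $(c_n)$ is summable, so convolution with it is bounded on $\ell^p(\Z)$.
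\end{proof}

The second lemma says that resolvents are small on thin strips. The Dirichlet condition gains one power of the width.

\begin{lemma}\label{lem:strip}
For $s>0$ and $0\ne\lambda\notin\Sigma_\nu$,
\begin{align}
\|\one_{\dom_s}\lambda R_0(\lambda)\|&\lesssim(s\mu)^{\frac1p},\label{eq:free}\\
\|\one_{\dom_s}\lambda R(\lambda)\|&\lesssim(s\mu)^{1+\frac1p},\label{eq:left}\\
\|\lambda R(\lambda)\one_{\dom_s}\|&\lesssim(s\mu)^{2-\frac1p}.\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
Let $\|g\|_p=1$. Put $v=R_0(\lambda)g$ and $h=|v|^p\in W^{1,1}(\R^d)$. Integration along lines gives $\|h\|_{L^1(\dom)}\le\diam(\dom)\|\partial_1h\|_{L^1(\R^d)}$. Hence, by \eqref{eq:strip} and \eqref{eq:mihlin},
\[
\|v\|_{L^p(\dom_s)}^p\lesssim s\|\nabla h\|_{L^1(\R^d)}\lesssim s\|v\|_{L^p(\R^d)}^{p-1}\|\nabla v\|_{L^p(\R^d)}\lesssim s\mu^{1-2p},
\]
which is \eqref{eq:free}. Next put $u=R(\lambda)g$. Then
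\[
\|u\|_{L^p(\dom_s)}^p\lesssim s^{p+1}\|u\|_{1,p}^{p-1}\|u\|_{2,p}\lesssim s^{p+1}\mu^{1-p}.
\]
The first inequality is trivial for $s>s_0$. For $s\le s_0$ it follows from \eqref{eq:poincare} and from \eqref{eq:strip} with $h=|\nabla u|^p$. The second is Proposition \ref{prop:agmon}. This proves \eqref{eq:left}. Transposing \eqref{eq:left} for the exponent $p'$ gives \eqref{eq:right}.
\end{proof}

\section{\texorpdfstring{$\DD$}{The Dirichlet Laplacian} on weighted spaces}\label{sec:proof}

We verify the hypothesis of Lemma \ref{lem:sum} first for the functional calculus and then for the derivatives of $A^{-1}$.

\subsection{The functional calculus}

\begin{proposition}\label{prop:calculus}
Let $-p-1<\gamma<2p-1$. Let $T=\lambda R(\lambda)$ with $0\ne\lambda\notin\Sigma_\nu$, or $T=\varphi(A)$ with $\varphi\in H_0^\infty(\Sigma_\omega)$ and $\|\varphi\|_\infty\le1$. Then, uniformly in $\lambda$ and $\varphi$,
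\[
\|Tf\|_{L^p(\dom,w_\gamma)}\lesssim\|f\|_{L^p(\dom,w_\gamma)},\qquad f\in L^p(\dom)\cap L^p(\dom,w_\gamma).
\]
\end{proposition}

\begin{proof}
It suffices to prove, for every $p\in(1,\infty)$, that
\begin{equation}\label{eq:block}
\|\chi_jT\chi_k\|\lesssim(s/r)^{1+\frac1p},\qquad s=2^j\le r=2^k.
\end{equation}
Indeed, transposing \eqref{eq:block} for $p'$ covers $j\ge k$, and Lemma \ref{lem:sum} then applies with $a=1+\frac1p$ and $b=2-\frac1p$.

By mollifying the indicator function of $\dom\setminus\dom_{3r/16}$, choose $\eta\in C_c^\infty(\dom)$ with
\[
\eta=0\text{ on }\dom_{r/8},\qquad\eta=1\text{ on }\dom\setminus\dom_{r/4},\qquad|D^\alpha\eta|\lesssim r^{-|\alpha|}\quad(|\alpha|\le2).
\]
Note that $\eta\chi_k=\chi_k$, and that $\chi_j\eta=0$ unless $s\ge r/4$. We claim that the operator $E(\lambda)=\lambda\chi_j\big(R(\lambda)-\eta R_0(\lambda)\big)\chi_k$ satisfies
\begin{equation}\label{eq:error}
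\|E(\lambda)\|\lesssim(s/r)^{1+\frac1p}\min\big\{(r\mu)^{\frac1p},(r\mu)^{-1}\big\},\qquad 0\neq\lambda\notin\Sigma_\nu.
\end{equation}

\emph{Step 1: The case $r\mu\le1$.} We estimate the two terms of $E(\lambda)$ separately. By \eqref{eq:left}, the first has norm $\lesssim(s/r)^{1+1/p}(r\mu)^{1+1/p}$. The second vanishes unless $s\ge r/4$, and it has norm $\lesssim(r\mu)^{1/p}$ by \eqref{eq:free}.

\emph{Step 2: The case $r\mu\ge1$.} Let $g\in L^p(\dom)$ vanish outside $L_k$, and put $v=R_0(\lambda)g$. Then $\eta v\in D_p$ and
\[
(\lambda-A)(\eta v)=g+h,\qquad h=2\nabla\eta\cdot\nabla v+v\Delta\eta.
\]
Therefore $E(\lambda)g=-\chi_j\lambda R(\lambda)h$. The function $h$ vanishes outside $\dom_{r/4}$, and this set has distance at least $r/4$ from $L_k$. So \eqref{eq:offdiag} gives $\|h\|_p\lesssim(r\mu)^{-3}\|g\|_p$, and by \eqref{eq:left}
\[
\|E(\lambda)\|\lesssim(s\mu)^{1+\frac1p}(r\mu)^{-3}\le(s/r)^{1+\frac1p}(r\mu)^{-1}.
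\]
This completes the proof of \eqref{eq:error}.

\emph{Step 3: Proof of \eqref{eq:block}.} We have
\begin{align*}
\chi_j\lambda R(\lambda)\chi_k&=\chi_j\eta\,\lambda R_0(\lambda)\chi_k+E(\lambda),\\
\chi_j\varphi(A)\chi_k&=\chi_j\eta\,\varphi(-\Delta)\chi_k+\frac1{2\pi i}\int_{\partial\Sigma_\nu}\varphi(\lambda)E(\lambda)\,\frac{d\lambda}\lambda.
\end{align*}
In each line the first term on the right is uniformly bounded by \eqref{eq:mihlin}, and it vanishes unless $s\ge r/4$. The second term has norm $\lesssim(s/r)^{1+1/p}$ by \eqref{eq:error}, since
\[
\int_0^\infty\min\big\{(r\sqrt t)^{\frac1p},(r\sqrt t)^{-1}\big\}\,\frac{dt}t=2(p+1).\qedhere
\]
\end{proof}

\subsection{The Laplace equation}

\begin{proposition}\label{prop:domain}
Let $-1<\gamma<2p-1$. Then
\[
\|A^{-1}f\|_{W^{2,p}(\dom,w_\gamma)}\lesssim\|f\|_{L^p(\dom,w_\gamma)},\qquad f\in L^\infty(\dom).
\]
\end{proposition}

\begin{proof}
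\emph{Step 1: An estimate without derivatives.} We have $A^{-1}=\int_0^\infty R(-t)^2\,dt$, with convergence in operator norm. Apply \eqref{eq:left} and the bound $\|tR(-t)\|\lesssim1$ to the left factor, and \eqref{eq:right} to the right factor. For all $r,s>0$ this gives
\begin{equation}\label{eq:green}
\begin{aligned}
\|\one_{\dom_r}A^{-1}\one_{\dom_s}\|&\lesssim\int_0^\infty\min\big\{1,(r\sqrt t)^{1+\frac1p}\big\}(s\sqrt t)^{2-\frac1p}\,\frac{dt}{t^2}\\
&=r^2(s/r)^{2-\frac1p}\Big(\int_0^1\tau^{-\frac12}\,d\tau+\int_1^\infty\tau^{-1-\frac1{2p}}\,d\tau\Big)\\
&\lesssim r^2(s/r)^{2-\frac1p},
\end{aligned}
\end{equation}
where we substituted $\tau=r^2t$.

\emph{Step 2: Derivatives.} Since $\gamma>-1$, we can fix $q\in(p,\infty)$ so large that $a=\frac1p-\frac1q$ satisfies $-a<\gamma/p$. By Lemma \ref{lem:sum} it suffices to show, for $|\alpha|\le2$, that
\begin{equation}\label{eq:block2}
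\|\chi_jD^\alpha A^{-1}\chi_k\|\lesssim(2^j/r)^a(2^k/r)^{2-\frac1p},\qquad r=\max\{2^j,2^k\}.
\end{equation}
For $|j-k|\le1$ this is contained in Proposition \ref{prop:agmon}. Let $|j-k|\ge2$, so that $\dist(L_j,L_k)\ge r/4$. By density we need only consider $u=A^{-1}\chi_kg$ with $g\in L^\infty(\dom)$. Then $u\in D_q$ by \eqref{eq:bounded}.

Cover $L_j$ by the open balls $B$ of radius $r/8$ centred at the points of a maximal $r/8$-separated subset of $L_j$. The sets $2B\cap\dom$ have bounded overlap and lie in $\dom_{2r}$. They do not meet $L_k$, so $u$ is harmonic in them. Applying \eqref{eq:strip} to a bump function adapted to $B$, and recalling that $r\le\diam\dom$, we find $|B\cap L_j|\lesssim2^jr^{d-1}$. H\"older's inequality and Lemma \ref{lem:local} (with $\sigma=da$) now give
\[
\|D^\alpha u\|_{L^p(B\cap L_j)}\lesssim(2^jr^{d-1})^a\|u\|_{W^{2,q}(B\cap\dom)}\lesssim(2^j/r)^a\,r^{-2}\|u\|_{L^p(2B\cap\dom)}.
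\]
Summing the $p$th powers over the balls and using \eqref{eq:green}, we obtain
\[
\|\chi_jD^\alpha u\|_p\lesssim(2^j/r)^a\,r^{-2}\|u\|_{L^p(\dom_{2r})}\lesssim(2^j/r)^a(2^k/r)^{2-\frac1p}\|g\|_p.
\]
This is \eqref{eq:block2}.
\end{proof}

\subsection{Identification of the operator: the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Y=L^p(\dom,w_\gamma)$ and $W=W^{2,p}_{\Dir}(\dom,w_\gamma)$. Let $A_\gamma=-\DD$ be the operator in the theorem. It is bounded from $W$ to $Y$, and it is densely defined because $C_c^\infty(\dom)\subseteq W$.

\emph{Step 1: $A_\gamma\colon W\to Y$ is an isomorphism.} By Proposition \ref{prop:domain}, $A^{-1}$ extends from the dense subspace $L^\infty(\dom)$ to a bounded right inverse $Y\to W$ of $A_\gamma$. To prove injectivity, let $u\in W$ be harmonic. Then $u\in W^{1,p_0}_0(\dom)$ by \eqref{eq:Dir}. For $g\in C_c^\infty(\dom)$ the function $v=A^{-1}g$ lies in $D_{p_0'}$, and
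\[
\int_\dom ug=\int_\dom\nabla u\cdot\nabla v=0.
\]
The first equality follows by approximating $u$ by test functions in $W^{1,p_0}(\dom)$, and the second by approximating $v$ by test functions in $W^{1,p_0'}(\dom)$. Thus $u=0$. It follows that $A_\gamma$ is closed and invertible, that its graph norm is equivalent to the norm of $W$, and that $\mathcal C=A^{-1}L^\infty(\dom)$ is dense in $W$.

\emph{Step 2: Sectoriality.} Let $0\ne\lambda\notin\Sigma_\nu$. By \eqref{eq:bounded}, $\lambda-A_\gamma$ maps $\mathcal C$ bijectively onto $L^\infty(\dom)$, with inverse $R(\lambda)$. Proposition \ref{prop:calculus} therefore gives
\[
|\lambda|\,\|u\|_Y\lesssim\|(\lambda-A_\gamma)u\|_Y
\]
for $u\in\mathcal C$, and by density for $u\in W$. The closed operator $\lambda-A_\gamma$ is thus bounded below and has dense range, so it is invertible. Since $\nu$ was arbitrary, $A_\gamma$ is sectorial of angle zero. In particular, $\DD$ generates an analytic $C_0$-semigroup.

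\emph{Step 3: The calculus.} The resolvents of $A_\gamma$ and $A$ agree on $L^\infty(\dom)$. Pairing \eqref{eq:calculus} with test functions, we see that $\varphi(A_\gamma)f=\varphi(A)f$ for $f\in L^\infty(\dom)$ and $\varphi\in H_0^\infty(\Sigma_\omega)$. By Proposition \ref{prop:calculus} and density, $\|\varphi(A_\gamma)f\|_Y\lesssim\|\varphi\|_\infty\|f\|_Y$ for all $f\in Y$. As $\omega\in(0,\pi)$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{rem:critical}
The introduction of \cite{LLRV2} reports that a description of the domain by vanishing traces fails for $\gamma=p-1$. Our assertion for this exponent concerns the operator on $L^p(\dom,w_\gamma)$ with the single condition $\Tr u=0$ of \eqref{eq:Dir}. That trace exists for every $\gamma<2p-1$. The proof uses neither a trace of $\nabla u$ on the weighted space nor Hardy's inequality at its critical exponent.
\end{remark}

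\begin{remark}
The proof also applies to functions with values in a UMD space $X$, which is the setting of \cite[Theorem 6.1]{LV}. Mihlin's theorem holds there \cite[Chapter 5]{HNVW}, the inequalities of Section \ref{ss:spaces} hold for every Banach space, and transposition replaces $X$ by the UMD space $X^*$. For large $|\lambda|$, the $X$-valued Proposition \ref{prop:agmon} is contained in \cite[Theorem 8.2]{DHP}. For the other $\lambda$, write the scalar resolvent as
\[
R(\lambda)=-\sum_{n=1}^N\lambda^{n-1}A^{-n}+\lambda^NA^{-N}R(\lambda).
\]
Here $A^{-1}$ is a positive operator, and for large $N$ the last term is bounded from $L^p(\dom)$ to $L^\infty(\dom)$. Hence $R(\lambda)$ has a bounded extension to $L^p(\dom;X)$. By the resolvent identity, this extension is the resolvent of the $X$-valued operator.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. \textbf{15} (1962), 119--147.

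\bibitem{CLW} P.~A.~Cioica-Licht, E.~Lorist and P.~T.~Werner, \emph{$H^\infty$-calculus for the Dirichlet Laplacian on conical domains}, arXiv:2509.09519.

\bibitem{DDHPV} R.~Denk, G.~Dore, M.~Hieber, J.~Pr\"uss and A.~Venni, \emph{New thoughts on old results of R.~T.~Seeley}, Math. Ann. \textbf{328} (2004), 545--583.

\bibitem{DHP} R.~Denk, M.~Hieber and J.~Pr\"uss, \emph{$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc. \textbf{166} (2003), no.~788.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HNVW} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces, Vol.~I}, Springer, 2016.

\bibitem{KN} V.~Kozlov and A.~Nazarov, \emph{The Dirichlet problem for non-divergence parabolic equations with discontinuous in time coefficients}, Math. Nachr. \textbf{282} (2009), 1220--1241.

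\bibitem{Kr99} N.~V.~Krylov, \emph{Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space}, Comm. Partial Differential Equations \textbf{24} (1999), 1611--1653.

\bibitem{Kr08} N.~V.~Krylov, \emph{Lectures on elliptic and parabolic equations in Sobolev spaces}, Amer. Math. Soc., 2008.

\bibitem{Ku} A.~Kufner, \emph{Weighted Sobolev spaces}, Wiley, 1985.

\bibitem{LLRV1} N.~Lindemulder, E.~Lorist, F.~Roodenburg and M.~Veraar, \emph{Functional calculus on weighted Sobolev spaces for the Laplacian on the half-space}, J. Funct. Anal. \textbf{289} (2025), 110985.

\bibitem{LLRV2} N.~Lindemulder, E.~Lorist, F.~Roodenburg and M.~Veraar, \emph{Functional calculus on weighted Sobolev spaces for the Laplacian on rough domains}, arXiv:2507.13478.

\bibitem{LV} N.~Lindemulder and M.~Veraar, \emph{The heat equation with rough boundary conditions and holomorphic functional calculus}, J. Differential Equations \textbf{269} (2020), 5832--5899; arXiv:1805.10213.

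\bibitem{Ni} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Ro} F.~Roodenburg, \emph{Optimal semigroup estimates and functional calculus for the Laplacian on weighted Sobolev spaces}, arXiv:2608.13314.

\bibitem{Se} R.~Seeley, \emph{Norms and domains of the complex powers $A_B^z$}, Amer. J. Math. \textbf{93} (1971), 299--309.

\bibitem{SW} F.~Soria and G.~Weiss, \emph{A remark on singular integrals and power weights}, Indiana Univ. Math. J. \textbf{43} (1994), 187--204.

\bibitem{St} E.~M.~Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\end{thebibliography}

\end{document}
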